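\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\gd}{\delta}
\newcommand{\gep}{\varepsilon}

\title[A short proof of depinning in a multi-interface medium]
{A short proof of the depinning theorem for a polymer in a multi-interface medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Polymer Model, Pinning Model, Doob Transform, Birth and Death Chain, Central Limit Theorem}
\subjclass[2020]{60K35, 60F05, 82B41}

\begin{document}

\begin{abstract}
A directed polymer of length $N$ pays a fixed penalty at each contact with a family of parallel interfaces of spacing $T_N$. Caravenna and P\'etr\'elis found the scale of its endpoint, which changes at $T_N\approx N^{1/3}$ and at $T_N\approx\sqrt N$. We give a short, elementary proof of their theorem. It rests on one inequality, uniform in the length and the spacing: the polymer probability of any event is at most a constant times the square root of its probability for an explicit Markov chain. No estimate on renewal functions and no local limit theorem is needed. The proof also gives the central limit theorem that they conjectured for $T_N\ll N^{1/3}$.
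\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The model}

Let $P_x$ be the law of the simple symmetric random walk $(S_n)_{n\ge0}$ on $\Z$ started at $x$. We write $P=P_0$ and $\cF_n=\sigma(S_0,\dots,S_n)$. Fix $\gd<0$. Given a length $N\in\N$ and a spacing $T\in2\N$, the {\sl polymer measure} is the probability on $\cF_N$ defined by
\begin{equation}\label{eq:model}
\frac{\mathrm d\bP^T_{N,\gd}}{\mathrm dP}\;:=\;\frac{e^{H_N}}{E[e^{H_N}]}\,,
\qquad H_N\;:=\;\gd\sum_{i=1}^N\ind_{\{S_i\in T\Z\}}\,.
\end{equation}
The points of $T\Z$ are the {\sl interfaces}, and a visit to one of them is a {\sl contact}. The problem is to describe $S_N$ when the spacing $T=T_N$ diverges with $N$. Caravenna and P\'etr\'elis solved it for attractive interfaces in \cite{CP1}, and for the repulsive ones considered here in \cite{CP2}.

We keep their notation. Thus $a_N\ll b_N$ stands for $a_N/b_N\to0$, and $S_N\asymp a_N$ means that, under $\bP^{T_N}_{N,\gd}$, the ratio $S_N/a_N$ is tight and, for some $\eta>0$, exceeds $\eta$ in absolute value with probability bounded away from zero for large $N$.

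\subsection{The main results}

The picture put forward in \cite{CP2} is that the polymer needs a time of order $T^3$ to hop to a neighboring interface, and that the hops go up or down at random. If $N\gg T^3$, the endpoint is then at distance $T\sqrt{N/T^3}$ from the origin. Otherwise there are few hops, and the endpoint spreads over a distance $\min\{\sqrt N,T\}$. The precise result is \cite[Theorem~1.1]{CP2}, which we state with a stronger first part.

\begin{theorem}\label{th:main}
Fix $\gd<0$, let $T_N\in2\N$ tend to infinity, and write $\bP_N:=\bP^{T_N}_{N,\gd}$.
\begin{enumerate}
\item\label{p1} If $T_N\ll N^{1/3}$, then $S_N\asymp\sqrt{N/T_N}$. In fact, with $C_\gd:=\pi/\sqrt{e^{-\gd}-1}$ and $Z$ a standard normal variable, for all $a<b$
\begin{equation}\label{eq:clt}
\lim_{N\to\infty}\bP_N\bigg(a<\frac{S_N}{C_\gd\sqrt{N/T_N}}\le b\bigg)\;=\;P(a<Z\le b)\,.
\end{equation}

\item\label{p2} If $T_N\sim(const.)N^{1/3}$, then $S_N\asymp T_N$. For each $\gep>0$ there are $M,\eta>0$ with
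\begin{equation}\label{eq:r2}
\bP_N\big(|S_N|\le MT_N\big)\ge1-\gep\,,\qquad
\bP_N\big(|S_N|\ge\eta T_N\big)\ge1-\gep\,.
\end{equation}

\item\label{p3} If $N^{1/3}\ll T_N\le(const.)\sqrt N$, then $S_N\asymp T_N$. For each $\gep>0$ there are $L,\eta>0$ with
\begin{equation}\label{eq:r3}
\bP_N\big(0<|S_n|<T_N\ \,\forall n\in[L,N]\big)\ge1-\gep\,,\qquad
\bP_N\big(|S_N|\ge\eta T_N\big)\ge1-\gep\,.
\end{equation}

\item\label{p4} If $T_N\gg\sqrt N$, then $S_N\asymp\sqrt N$. For each $\gep>0$ there are $L,M,\eta>0$ with
\begin{equation}\label{eq:r4}
\bP_N\big(0<|S_n|<M\sqrt N\ \,\forall n\in[L,N]\big)\ge1-\gep\,,\qquad
\bP_N\big(|S_N|\ge\eta\sqrt N\big)\ge1-\gep\,.
\end{equation}
\end{enumerate}
In each of \eqref{eq:r2}--\eqref{eq:r4}, the first inequality holds for all $N$ and the second for all large $N$.
\end{theorem}

Some comments on the statement are in order.
\begin{itemize}
\item In \cite{CP2} the probability in \eqref{eq:clt} is shown to lie, for large $N$, between $c_1P(a<Z\le b)$ and $c_2P(a<Z\le b)$. By \eqref{eq:clt}, any $c_1<1<c_2$ will do. The convergence itself is conjectured in \cite{CP2}, where it is announced without details for $T_N\ll N^{1/6}$.

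\item The second inequalities are printed in \cite{CP2} for all $N$, but they are proved there for large $N$. This restriction is necessary, since $\bP_2(S_2=0)\ge e^\gd/(1+e^\gd)$.

\item The first inequalities need only be proved for $N\ge N_0$. Increasing $M$ and $L$ beyond $N_0$ then makes them trivial for $N<N_0$.
\end{itemize}

\subsection{A link with the renewal approach}

The proof in \cite{CP2} represents the contacts by a renewal process conditioned to hit a given point. It needs two-sided bounds on the step law, which come from a trigonometric sum, and then on the renewal function, uniformly in $T$. These bounds are used to remove the conditioning, and the last excursion is treated separately. Angot \cite{A} extended this method to penalties that vanish as $N\to\infty$; he too obtains Gaussian bounds up to constants and leaves the central limit theorem open. Randomly placed interfaces are studied in \cite{PS1,PS2}.

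We work instead with a Markov chain $Q$ on $\Z$, the Doob transform of the penalized walk by its periodic ground state. Its contacts form exactly the renewal process of \cite{CP1,CP2}, and equation \eqref{eq:angles} below is the equation for the free energy in \cite[Appendix~A]{CP2}. The gain from keeping the whole path is that the density of the polymer measure with respect to $Q$ depends only on the distance from $S_N$ to $T\Z$. This distance is a birth and death chain, and its monotonicity in time replaces the pointwise renewal estimates. The outcome is the inequality
\[
\bP^T_{N,\gd}(A)\;\le\;C\sqrt{Q(A)}\qquad\text{for all }A\in\cF_N\,,
\]
so that whatever is unlikely for the chain is unlikely for the polymer. This suffices even for \eqref{eq:clt}: the directions of the hops are exactly fair coin tosses for the polymer, so only a law of large numbers for their number has to be transferred.

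The individual tools are classical. They are the ground state transform of a killed chain (see \cite{DS}), the monotone coupling of birth and death chains \cite{L}, the commute time identity \cite{CRRST} and Kac's moment formula (see \cite{FP}). We prove what we use of them. The description of the path through its hops is taken from \cite{CP1,CP2}, and appears earlier for a copolymer model in \cite{HW}.

\subsection{Outline of the paper}

Section~\ref{sec:chain} constructs the chain and compares it with the polymer. Sections \ref{sec:p1}--\ref{sec:p4} deduce the four parts of Theorem~\ref{th:main}. Appendix~\ref{sec:app} computes the mean time of a hop.

Throughout, $T\ge4$ is even, and $c,C$ denote positive constants that depend only on $\gd$ and may change from line to line. From Section~\ref{sec:p1} on, $T=T_N$ and $N$ is large.

\section{A Markov chain viewpoint}\label{sec:chain}

\subsection{The ground state}

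Set $\kappa:=e^{-\gd}-1>0$, and define $\theta\in(0,\pi/2)$ and $\gamma\in(0,\pi/T)$ by
\begin{equation}\label{eq:angles}
2\theta+\gamma T=\pi\,,\qquad \tan\gamma=\kappa\tan\theta\,.
\end{equation}
There is a unique solution: as $\theta$ runs from $0$ to $\pi/2$, $\tan\gamma$ decreases to $0$ while $\kappa\tan\theta$ increases from $0$. Since $\gamma<\pi/T$, the second equation forces $\theta\to0$ as $T\to\infty$, and therefore
\begin{equation}\label{eq:asangles}
\gamma\sim\frac\pi T\,,\qquad\theta\sim\frac\pi{\kappa T}\qquad(T\to\infty)\,.
\end{equation}
Let $d(x)\in\{0,\dots,T/2\}$ be the distance from $x\in\Z$ to $T\Z$, and put
\[
\lambda:=\cos\gamma\,,\qquad f(x):=\sin\big(\theta+\gamma\,d(x)\big)\,,\qquad
\psi(x):=\sin\big(\pi\,d(x)/T\big)\,.
\]
The arguments of the two sines lie in $[0,\pi/2]$ and differ by $\theta(1-2d(x)/T)$. With \eqref{eq:asangles}, this gives
\begin{equation}\label{eq:f}
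c\,\frac{1+d(x)}T\le f(x)\le C\,\frac{1+d(x)}T\,,\qquad
0\le f(x)-\psi(x)\le\theta\,,\qquad \lambda^{T^2}\ge c\,.
\end{equation}
The function $f$ is even and $T$-periodic, and equals $\sin(\theta+\gamma x)$ for all $0\le x\le T$. It satisfies
\begin{equation}\label{eq:eigen}
\tfrac12\big(f(x-1)+f(x+1)\big)\;=\;\lambda\,e^{-\gd\ind_{\{x\in T\Z\}}}f(x)\,,\qquad x\in\Z\,.
\end{equation}
For $x\notin T\Z$ this is the addition formula. For $x\in T\Z$ it reads $\sin(\theta+\gamma)=(1+\kappa)\cos\gamma\sin\theta$, which is the second equation in \eqref{eq:angles}.

\subsection{A Markov chain interpretation}

Let $Q_x$ be the law of the Markov chain on $\Z$ that starts at $x$ and jumps from $y$ to $y\pm1$ with probability
\[
\frac{f(y\pm1)}{f(y-1)+f(y+1)}\,.
\]
We write $Q=Q_0$, with expectation $E_Q$. The transitions are invariant under $y\mapsto-y$ and $y\mapsto y+T$. Hence $D_n:=d(S_n)$ is under $Q$ a Markov chain on $\{0,\dots,T/2\}$ with steps $\pm1$.

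Let $K_n$ be the number of contacts at times $0,\dots,n-1$. Multiplying the transition probabilities along a path and using \eqref{eq:eigen}, we get
\begin{equation}\label{eq:doob}
Q_x(A)\;=\;\frac{E_x\big[e^{\gd K_n}f(S_n)\,\ind_A\big]}{\lambda^n f(x)}\,,\qquad A\in\cF_n\,.
\end{equation}
Now $|H_N-\gd K_N|\le|\gd|$. By \eqref{eq:doob} and \eqref{eq:f}, the density of $\bP^T_{N,\gd}$ with respect to $Q$ is thus proportional to $1/(1+D_N)$, up to a factor between $c$ and $C$. Consequently
\begin{equation}\label{eq:ratio}
\bP^T_{N,\gd}(A)\;\le\;C\,\frac{E_Q\big[\ind_A/(1+D_N)\big]}{E_Q\big[1/(1+D_N)\big]}\,,\qquad A\in\cF_N\,.
\end{equation}

\subsection{Some uniform estimates}

We first show that $D_n$ is of order
\[
\ell_n\;:=\;\min\{\sqrt n,T\}\,.
\]

\begin{lemma}\label{th:D}
For all $n\ge1$ and $r>0$,
\begin{gather}
Q(1+D_n\le r)\;\le\;C\,r^2/\ell_n^2\,,\label{eq:small}\\
E_Q[D_n]\;\le\;C\,\ell_n\,,\qquad Q\Big(\max_{k\le n}D_k\ge r\Big)\;\le\;C\,n/r^2\,.\label{eq:large}
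\end{gather}
\end{lemma}

\begin{proof}
We obtain \eqref{eq:small} by averaging over time. Let $0=\tau_0<\tau_1<\dots$ be the contact times. For a finite irreducible Markov chain with stationary law $\nu$, the mean number of visits to $y$ in an excursion from $x$ is $\nu(y)/\nu(x)$ \cite[\S1.7]{N}. Under $P$, the walk modulo $T$ has uniform stationary law, so the mean number of $k\in[\tau_j,\tau_{j+1})$ with $D_k=y$ is at most $2$. Moreover $K_k\ge j$ for such $k$. By \eqref{eq:doob} and \eqref{eq:f},
\begin{equation}\label{eq:green}
\sum_{k=0}^{T^2}Q(D_k=y)\;\le\;C(1+y)\sum_{k\ge0}E\big[e^{\gd K_k}\ind_{\{D_k=y\}}\big]
\;\le\;C(1+y)\sum_{j\ge0}2e^{\gd j}\;\le\;C(1+y)\,.
\end{equation}

Next, $D_{k+2}$ stochastically dominates $D_k$ under $Q$. Indeed, start one copy of $D$ from the law of $D_2$ and another from $0$, and let them move independently until they meet and together afterwards. Their difference is even, is initially nonnegative and changes by at most $2$ at each step, so it never becomes negative.

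Put $m:=\ell_n^2=\min\{n,T^2\}$. At least $m/2$ of the integers $k\in[0,m]$ have the parity of $n$, and for each of them $D_n$ dominates $D_k$. Summing \eqref{eq:green} over $y\le r-1$, we obtain
\[
\frac m2\,Q(1+D_n\le r)\;\le\;\sum_{k=0}^mQ(1+D_k\le r)\;\le\;Cr^2\,,
\]
which is \eqref{eq:small}.

We turn to \eqref{eq:large}. The mean step of $D$ from $y=T/2$ is $-1$, and from $0<y<T/2$ it is
\[
\frac{f(y+1)-f(y-1)}{f(y+1)+f(y-1)}\;\le\;\frac{2\gamma}{f(y+1)}\;\le\;\frac Cy\,.
\]
Since $D_{k+1}^2-D_k^2=1+2D_k(D_{k+1}-D_k)$, the process $D_k^2-Ck$ is a supermartingale for a suitable $C$. Hence $E_Q[D_\rho^2]\le Cn$ for every stopping time $\rho\le n$. Taking $\rho=n$ and recalling that $D_n\le T$ gives the first bound. Stopping when $D$ first reaches $[r,\infty)$, or at time $n$ if it has not done so, gives the second.
\end{proof}

\begin{proposition}\label{th:compare}
For all $N\ge1$ and $A\in\cF_N$,
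\begin{equation}\label{eq:compare}
\bP^T_{N,\gd}(A)\;\le\;C\sqrt{Q(A)}\,.
\end{equation}
\end{proposition}

\begin{proof}
Set $X_n:=\ell_n/(1+D_n)$. By \eqref{eq:small} we have $Q(X_n\ge t)\le C/t^2$. So for every event $A$
\begin{equation}\label{eq:X}
E_Q[X_n\ind_A]\;\le\;\int_0^\infty\min\big\{Q(A),\,C/t^2\big\}\,\mathrm dt\;=\;2\sqrt{C\,Q(A)}\,.
\end{equation}
By Jensen's inequality and \eqref{eq:large}, $E_Q[X_n]\ge\ell_n/(1+E_Q[D_n])\ge c$. Insert these two bounds, with $n=N$, in \eqref{eq:ratio}.
\end{proof}

Since $D_N\le|S_N|$, \eqref{eq:compare} and \eqref{eq:small} give at once
\begin{equation}\label{eq:spread}
\bP^T_{N,\gd}\big(|S_N|<\eta\,\ell_N\big)\;\le\;C\big(\eta+1/\ell_N\big)\,,\qquad\eta>0\,.
\end{equation}
When $T=T_N$ we have $\ell_N\to\infty$. Furthermore $\ell_N\ge(const.)T_N$ in regimes (\ref{p2}) and (\ref{p3}), while $\ell_N=\sqrt N$ for large $N$ in regime (\ref{p4}). Thus \eqref{eq:spread}, with $\eta$ small, {\sl proves the second inequality in each of \eqref{eq:r2}, \eqref{eq:r3} and \eqref{eq:r4}}.

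\smallskip

Finally, we define the {\sl hopping times} and the number of hops by $\sigma_0:=0$ and
\[
\sigma_j:=\inf\{n>\sigma_{j-1}:\ |S_n-S_{\sigma_{j-1}}|=T\}\,,\qquad
J_N:=\max\{j:\ \sigma_j\le N\}\,.
\]
Under $Q$ the increments $\sigma_j-\sigma_{j-1}$ are i.i.d., by periodicity and the strong Markov property. The next lemma is a direct computation, done in Appendix~\ref{sec:app}.

\begin{lemma}\label{th:hop}
The mean $\mu:=E_Q[\sigma_1]$ satisfies $\mu\sim\kappa T^3/\pi^2$ as $T\to\infty$, and $E_Q[\sigma_1^2]\le2\mu^2$.
\end{lemma}

In particular, by Chebyshev's inequality,
\begin{equation}\label{eq:cheb}
Q\big(|\sigma_k/\mu-k|\ge s\big)\;\le\;k/s^2\,,\qquad k\ge0,\ s>0\,.
\end{equation}

\section{Proof of Theorem~\ref{th:main}: part (\ref{p1})}\label{sec:p1}

Set $v:=N/\mu$. By Lemma~\ref{th:hop}, $v\to\infty$ and $T\sqrt v\sim C_\gd\sqrt{N/T}$.

\subsection{Step 1}
We show that $J_N/v\to1$ in $\bP_N$-probability. Fix $\gep\in(0,1)$, and let $k_+:=\lceil(1+\gep)v\rceil$ and $k_-:=\lfloor(1-\gep)v\rfloor$. By \eqref{eq:cheb},
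\[
Q(J_N\ge k_+)+Q(J_N<k_-)\;=\;Q(\sigma_{k_+}\le N)+Q(\sigma_{k_-}>N)
\;\le\;\frac{k_++k_-}{\gep^2v^2}\;\longrightarrow\;0\,.
\]
Both events belong to $\cF_N$, so by \eqref{eq:compare} their $\bP_N$-probabilities also vanish.

\subsection{Step 2}
Let $\xi_j:=(S_{\sigma_j}-S_{\sigma_{j-1}})/T\in\{-1,1\}$. Fix $j\le k$, and consider the $N$-step paths with $J_N=k$. Changing the sign of all steps between times $\sigma_{j-1}$ and $\sigma_j$ is an involution of this set. It preserves the hopping times and the contact times, hence $H_N$. It flips $\xi_j$ and leaves the other $\xi_i$ unchanged. Therefore, under $\bP_N(\,\cdot\,|J_N=k)$, the vector $(\xi_1,\dots,\xi_k)$ is uniform on $\{-1,1\}^k$.

Put $Y:=\xi_1+\dots+\xi_{J_N}$, and let $\bE_N$ be the expectation under $\bP_N$. By Step~1 and bounded convergence, for every real $t$
\[
\bE_N\big[e^{itY/\sqrt v}\big]\;=\;\bE_N\Big[\big(\cos(t/\sqrt v)\big)^{J_N}\Big]\;\longrightarrow\;e^{-t^2/2}\,.
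\]
So $Y/\sqrt v$ converges in law to $Z$. Since $|S_N-TY|<T$ and $v\to\infty$, the same holds for $S_N/(T\sqrt v)$, and \eqref{eq:clt} follows.\qed

\section{Proof of Theorem~\ref{th:main}: part (\ref{p2})}\label{sec:p2}

By Lemma~\ref{th:hop}, $N/\mu$ is now bounded. Let $M$ be an integer with $M\ge2N/\mu$ for all large $N$. If $|S_N|>MT$, then $\sigma_M\le N\le M\mu/2$. By \eqref{eq:cheb} this has $Q$-probability at most $4/M$, so \eqref{eq:compare} gives
\[
\bP_N\big(|S_N|>MT\big)\;\le\;C/\sqrt M\,.
\]
Taking $M$ large proves the first inequality in \eqref{eq:r2}.\qed

\section{Proof of Theorem~\ref{th:main}: part (\ref{p3})}\label{sec:p3}

Let $G_n$ be the event that there is no contact at times $0,\dots,n$. The function $\psi$ vanishes on $T\Z$, and satisfies $\frac12(\psi(x-1)+\psi(x+1))=\cos(\pi/T)\psi(x)$ elsewhere. By induction, $E_x[\psi(S_n)\ind_{G_n}]=\cos^n(\pi/T)\,\psi(x)$. As $K_n=0$ on $G_n$ and $f\ge\psi$, formula \eqref{eq:doob} gives
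\[
Q_x(G_n)\;\ge\;\bigg(\frac{\cos(\pi/T)}{\lambda}\bigg)^{n}\,\frac{\psi(x)}{f(x)}\,.
\]
Both ratios lie in $[0,1]$. By \eqref{eq:angles}--\eqref{eq:f},
\[
\lambda-\cos\frac\pi T\;\le\;\frac\pi T\Big(\frac\pi T-\gamma\Big)=\frac{2\pi\theta}{T^2}\;\le\;\frac C{T^3}\,,
\qquad
1-\frac{\psi(x)}{f(x)}\;\le\;\frac\theta{f(x)}\;\le\;\frac C{1+d(x)}\,.
\]
Hence $Q_x(G_n^c)\le Cn/T^3+C/(1+d(x))$.

Let $1\le L\le N$. We apply this bound at time $L$ through the Markov property, and use $E_Q[1/(1+D_L)]\le C/\ell_L$, which is \eqref{eq:X} for the sure event. Together with \eqref{eq:compare}, this yields
\begin{equation}\label{eq:nocontact}
\bP_N\big(S_n\in T\Z\ \text{ for some }n\in[L,N]\big)\;\le\;C\,\bigg(\frac N{T^3}+\frac1{\ell_L}\bigg)^{1/2}.
\end{equation}
If $T\gg N^{1/3}$, the right side tends to $CL^{-1/4}$ as $N\to\infty$, which is less than $\gep$ for large $L$. For large $N$ we also have $|S_L|\le L<T$, so a path with no contact during $[L,N]$ satisfies $0<|S_n|<T$ throughout $[L,N]$. This proves the first inequality in \eqref{eq:r3}.\qed

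\section{Proof of Theorem~\ref{th:main}: part (\ref{p4})}\label{sec:p4}

Fix $M$. For large $N$ we have $M\sqrt N\le T/2$, so that $D_n=|S_n|$ up to and including the first time when $|S_n|\ge M\sqrt N$. By \eqref{eq:compare} and \eqref{eq:large},
\[
\bP_N\Big(\max_{n\le N}|S_n|\ge M\sqrt N\Big)\;\le\;C/M\,.
\]
Choose $M$ so that this is at most $\gep/2$. Since $N/T^3\to0$, we can choose $L$ so that \eqref{eq:nocontact} is at most $\gep/2$ for large $N$. The first inequality in \eqref{eq:r4} follows, and Theorem~\ref{th:main} is proved.\qed

\appendix

\section{On the hopping time}\label{sec:app}

We prove Lemma~\ref{th:hop}. For $0\le x<T$ put $w_x:=f(x)f(x+1)$. Under $Q$ and up to time $\sigma_1$, the process $|S_n|$ is a Markov chain on $\{0,\dots,T\}$. It steps from $0$ to $1$, and from $0<x<T$ it steps up with probability $w_x/(w_{x-1}+w_x)$.

Let $t_x$ be the mean time that it takes to go from $x$ to $x+1$, so that $\mu=t_0+\dots+t_{T-1}$. We have $t_0=1$, and conditioning on the first step gives $w_xt_x=w_x+w_{x-1}+w_{x-1}t_{x-1}$ for $x\ge1$. By induction,
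\[
w_xt_x\;=\;w_x+2\sum_{0\le y<x}w_y\,.
\]
The symmetry $w_x=w_{T-1-x}$ then gives $w_x(t_x+t_{T-1-x})=2\sum_{y=0}^{T-1}w_y$, and therefore
\[
\mu\;=\;\bigg(\sum_{x=0}^{T-1}w_x\bigg)\bigg(\sum_{x=0}^{T-1}\frac1{w_x}\bigg)\,.
\]
By \eqref{eq:f}, $w_x=\sin^2(\pi x/T)+O(1/T)$ uniformly in $x$, so the first sum is $T/2+O(1)$. The second sum telescopes:
\[
\sum_{x=0}^{T-1}\frac1{w_x}\;=\;\sum_{x=0}^{T-1}\frac{\cot(\theta+\gamma x)-\cot(\theta+\gamma(x+1))}{\sin\gamma}
\;=\;\frac{2\cot\theta}{\sin\gamma}\;\sim\;\frac{2\kappa T^2}{\pi^2}\,,
\]
by \eqref{eq:angles} and \eqref{eq:asangles}. Hence $\mu\sim\kappa T^3/\pi^2$.

For the second moment, note that $\sigma_1^2\le2\sum_{n\ge0}(\sigma_1-n)\ind_{\{\sigma_1>n\}}$. On the event $\{\sigma_1>n\}$, the conditional mean of $\sigma_1-n$ given $\cF_n$ is $t_{|S_n|}+\dots+t_{T-1}\le\mu$. Thus
\[
E_Q[\sigma_1^2]\;\le\;2\mu\sum_{n\ge0}Q(\sigma_1>n)\;=\;2\mu^2\,,
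\]
as claimed.\qed

\end{document}
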